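\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qx}{Q_{[x]}}
\newcommand{\parthead}[1]{\bigskip\begin{center}{\Large\bf #1}\end{center}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{question}[definition]{Open Question}

\title{Fixed-Parameter Extrapolation and Strong PV Numbers: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be a complex number, and let $R_\lambda(S)$ be the smallest closed
set that includes $S\subseteq\C$ and is stable under
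$(a,b)\mapsto(1-\lambda)a+\lambda b$. The main theorem of Fenner, Green, and
Homer says that $R_\lambda(S)$ is uniformly discrete when $\lambda$ is a strong
PV number and $S\subseteq\Q(\lambda)$ is finite. We prove it with a single
inequality, which also gives an explicit separation constant. We then give a
short proof of their theorem that $R_\lambda(\{0,1\})$ can be discrete only when
$\lambda$ is an algebraic integer. One more paragraph shows that $\lambda$ must
be a strong PV number, as they conjectured.

Part~I contains the proof of the main theorem and can be read alone. Part~II
treats the converse and some consequences, including relative density. Part~III
has concluding remarks. Only basic facts about polynomials and their roots are
assumed.
\end{abstract}

\parthead{Part I: Introduction and the Main Theorem}

\section{Introduction}

\begin{definition}
Given $\lambda\in\C$, write $a\star b:=(1-\lambda)a+\lambda b$. A subset of $\C$
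is \emph{$\lambda$-convex} if it is stable under $\star$. For $S\subseteq\C$:
\begin{enumerate}
\item $Q_\lambda(S)$ is the smallest $\lambda$-convex set including $S$;
\item $R_\lambda(S)$ is the smallest closed $\lambda$-convex set including $S$.
\end{enumerate}
When $S=\{0,1\}$ we write $Q_\lambda$ and $R_\lambda$.
\end{definition}

A set is \emph{discrete} if each of its points is isolated. It is
\emph{uniformly discrete} if the distances between its distinct points have a
positive lower bound. We write $z^*$ for the complex conjugate of $z$, and keep
the bare word ``conjugate'' for Galois conjugates over $\Q$.

\begin{definition}
An algebraic integer $\lambda$ is a \emph{strong PV number} (is \emph{sPV}) if
every conjugate of $\lambda$ outside $\{\lambda,\lambda^*\}$ belongs to the open
interval $(0,1)$.
\end{definition}

These notions are taken from Fenner, Green, and Homer~\cite{FGH}, whose main
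theorem \cite[\S12.2]{FGH} is the following.

\begin{theorem}\label{thm:main}
Let $\lambda$ be sPV and let $S\subseteq\Q(\lambda)$ be finite. Then
$R_\lambda(S)$ is uniformly discrete.
\end{theorem}

Their principal result in the opposite direction \cite[\S8]{FGH} is part~(1) of
the next theorem. Part~(2) is their conjecture \cite[\S17]{FGH}.

\begin{theorem}\label{thm:converse}
Let $\lambda\in\C$, and suppose that $Q_\lambda$ is discrete. Then
\begin{enumerate}
\item $\lambda$ is an algebraic integer;
\item $\lambda$ is sPV.
\end{enumerate}
\end{theorem}

We prove both theorems from the definitions. No result of the papers discussed
below is used.

\medskip

Some history will show which ideas are borrowed. The operation $\star$ goes back
to Calvert (see the account in~\cite{MPP}). Pinch~\cite{Pinch} proved
Theorem~\ref{thm:main} for real $\lambda$ and $S=\{0,1\}$, and
Theorem~\ref{thm:converse}(1) for real $\lambda$. He conjectured
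Theorem~\ref{thm:converse}(2) for totally real algebraic integers, and that case
was recently proved by Campbell~\cite{Campbell}. The link with quasicrystals is
due to Berman \& Moody~\cite{BM} and was developed by Mas\'akov\'a, Patera, and
Pelantov\'a~\cite{MPP}.

Two proofs of Theorem~\ref{thm:main} appear in~\cite{FGH}. The first, whose
nonreal case is credited there to Gurjar, places $Q_\lambda(S)$ in a model set
and analyzes that set through a block decomposition of a Vandermonde matrix. The
second \cite[\S15.3.3]{FGH} applies Pinch's norm argument to $Q_\lambda$ and then
embeds $Q_\lambda(S)$ affinely in $Q_\lambda$. It depends on a dichotomy between
convexity and uniform discreteness, and on a characterization of the polynomials
generated by $\star$, obtained from estimates of Bernstein coefficients.

Our proof keeps two known ingredients and discards the rest. One is that $\star$
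becomes an ordinary convex combination at a conjugate in $(0,1)$
\cite{BM,MPP,FGH}. The other is that a nonzero algebraic integer has norm at
least $1$ in absolute value. We apply this to a \emph{difference} of two points,
as in Garsia's separation argument \cite{Garsia,FP}. Then neither a lattice nor a
reduction to $\{0,1\}$ is needed.

The proof of Theorem~\ref{thm:converse}(1) in~\cite{FGH} quotes Pinch for real
$\lambda$, and for nonreal $\lambda$ goes through a long series of planar density
estimates. We replace both cases by one rounding algorithm. It is modeled on
R\'enyi's $\beta$-expansions, where a repeated remainder yields a monic
equation~\cite{Parry} and a large conjugate prevents
repetition~\cite{Schmidt}. Related arguments connect discreteness with Pisot
numbers in \cite{AK,FP,BandtMeyer}. What we add is the observation that
expansions in base $\lambda(1-\lambda)$, with \emph{any} finite set of digits
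from $\Z[\lambda]$, fit inside $Q_\lambda$ after one affine change of scale
(Lemmas~\ref{lem:basic} and~\ref{lem:horner}). To our knowledge, the general case
of Theorem~\ref{thm:converse}(2) and Theorem~\ref{thm:dense} below are new.

Section~\ref{sec:main} proves Theorem~\ref{thm:main}.
Sections~\ref{sec:basics} and~\ref{sec:converse} prove
Theorem~\ref{thm:converse}. Section~\ref{sec:dense} draws further conclusions and
is not needed for either theorem.

\section{If $\lambda$ is sPV, then $R_\lambda(S)$ is uniformly discrete}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Q(\lambda)=\Q[\lambda]$, we can write $S=\{g(\lambda)/h\mid g\in G\}$
with $h$ a positive integer and $G\subseteq\Z[x]$ finite. Choose a compact
interval $I$, of length $L>0$, into which every $g\in G$ maps $[0,1]$. Put
\[ M:=\{\,g(\lambda)/h \mid g\in\Z[x],\ g([0,1])\subseteq I\,\}. \]
Then $S\subseteq M$. Also, $M$ is $\lambda$-convex, because if $f$ and $g$ map
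$[0,1]$ into $I$, then so does $(1-x)f+xg$.

Two distinct points of $M$ differ by $g(\lambda)/h$ for some $g\in\Z[x]$ with
$g(\lambda)\ne0$ and $|g|\le L$ on $[0,1]$. Let $\mu$ run over the $d$ conjugates
of $\lambda$. The product $\prod_\mu g(\mu)$ is an integer, being a symmetric
integer polynomial in the roots of a monic integer polynomial. No factor
vanishes, since $g(\lambda)\ne 0$. Let $e\in\{1,2\}$ be the size of
$\{\lambda,\lambda^*\}$. The other $d-e$ conjugates lie in $(0,1)$, so
\[ 1\;\le\;\prod_\mu|g(\mu)|\;\le\;|g(\lambda)|^{e}\,L^{d-e}. \]
Thus distinct points of $M$ are at least $L^{1-d/e}/h$ apart. In particular $M$
is closed, and so $R_\lambda(S)\subseteq M$.
\end{proof}

\begin{remark}\label{rem:gap}
For $S=\{0,1\}$ we may take $h=L=1$, which gives the sharp separation
constant~$1$. For general $S$, the set $M-M$ lies in the set defined like $M$
with $I-I$ in place of $I$. Hence $R_\lambda(S)-R_\lambda(S)$ is uniformly
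discrete too, which is the stronger conclusion of \cite[\S15.3.3]{FGH}.
\end{remark}

\parthead{Part II: The Converse}

\section{Basics}\label{sec:basics}

Following \cite{FGH}, let $\Qx$ be the smallest subset of $\Z[x]$ that contains
$0$ and $1$ and is stable under $f\star g:=(1-x)f+xg$. Evaluation at $\lambda$
respects $\star$, so it maps $\Qx$ onto $Q_\lambda$. Sums, differences, and
products of sets are taken elementwise. Put
\[ t:=x(1-x),\qquad E:=\Qx-\Qx . \]
Note that $x=0\star1\in\Qx\subseteq E$ and $E=-E$. The set $E$ is not stable
under addition, but each addition costs only one factor of $t$.

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\Qx$ is stable under products and under $q\mapsto1-q$. Hence $t\in\Qx$ and
$\Qx E\subseteq E$.
\item $t(E+E)\subseteq E$ and $t+tE\subseteq\Qx$.
\item For each $g\in\Z[x]$, we have $t^Ng\in E$ for all large $N$.
\end{enumerate}
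\end{lemma}

\begin{proof}
(1) Given $a,b\in\Qx$, the set of $q$ with $a+(b-a)q\in\Qx$ contains $0$ and $1$
and is stable under $\star$. So it includes $\Qx$. Take $a=0$ for products, and
$(a,b)=(1,0)$ for $1-q$.

(2) For $a,b\in\Qx$, part~(1) gives
\[ t(a+b)=(xa)\star\bigl((1-x)b\bigr)\in\Qx . \]
Subtracting two such elements gives the first inclusion. The second follows from
$t+t(a-b)=t\bigl(a+(1-b)\bigr)$.

(3) The claim holds for $g=\pm x^i$ by~(1), and it passes to sums by~(2).
\end{proof}

Multiplication by $t$ pays for the next addition. A single power of $t$ therefore
suffices for an entire Horner recursion.

\begin{lemma}\label{lem:horner}
Let $q\in\Qx$, let $g_0\in\Z[x]$, and let $D\subseteq\Z[x]$ be finite. Suppose
that $g_{n+1}=tq\,g_n+c_n$ with $c_n\in D$ for all $n\ge0$. Then there is an $N$,
depending only on $g_0$ and $D$, such that $t^Ng_n\in E$ for all $n$.
\end{lemma}

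\begin{proof}
By Lemma~\ref{lem:basic}(3), choose $N\ge1$ with $t^Ng_0\in E$ and
$t^{N-1}D\subseteq E$. By induction,
\[ t^Ng_{n+1}=t\bigl(q\cdot t^Ng_n+t^{N-1}c_n\bigr)\in t(E+E)\subseteq E.
\qedhere \]
\end{proof}

We next choose the digits $c_n$ so that $g_n(\lambda)$ stays bounded. Fix
$\lambda\in\C$, real or not, and put $m:=(x-\lambda)(x-\lambda^*)\in\R[x]$.

\begin{definition}
A polynomial $g\in\R[x]$ is \emph{reduced} if its remainder on division by $m$ is
$r_0+r_1x$ with $|r_0|,|r_1|\le1$.
\end{definition}

A reduced $g$ satisfies $|g(\lambda)|\le1+|\lambda|$. For example, for each
integer $k\ge 1$, rounding down the coefficients of $km$ gives a reduced
polynomial $s_k\in\Z[x]$ with leading term $kx^2$.

\begin{lemma}\label{lem:round}
For each $B\in\Z[x]$ there is a finite set $D\subseteq\Z+\Z x$ such that every
reduced $g_0$ begins a sequence of reduced polynomials with $g_{n+1}=Bg_n+c_n$
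and $c_n\in D$.
\end{lemma}

\begin{proof}
The remainder of $Bg$ is a linear function of the remainder of $g$. So for
reduced $g$, its two coefficients are bounded in absolute value by an integer $C$
depending only on $B$ and $\lambda$. Let
$D:=\{i+jx\mid i,j\in\Z\cap[-C,C]\}$, and let $c_n$ cancel the integer parts of
the coefficients of the remainder of $Bg_n$.
\end{proof}

We call such a sequence an \emph{orbit} of $g_0$ in base $B$.

\section{If $Q_\lambda$ is discrete, then $\lambda$ is sPV}\label{sec:converse}

Since $0$ and $1$ are sPV, we assume that $\lambda\notin\{0,1\}$. Then
$\theta:=t(\lambda)$ is a nonzero point of $Q_\lambda$.

\begin{lemma}\label{lem:repeat}
Suppose $Q_\lambda$ is discrete. Let $q\in\Qx$, and let $(g_n)$ be an orbit in
base $tq$ of a reduced $g_0\in\Z[x]$. Then $g_i(\lambda)=g_j(\lambda)$ for some
$i>j$.
\end{lemma}

\begin{proof}
Take $N$ from Lemma~\ref{lem:horner}. For all $i,j$, Lemma~\ref{lem:basic}(2)
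gives $t^{N+1}(g_i-g_j)\in E$, and then
\[ \theta+\theta^{N+2}\bigl(g_i(\lambda)-g_j(\lambda)\bigr)\in Q_\lambda . \]
The numbers $g_n(\lambda)$ are bounded. If they were all distinct, they would
have arbitrarily small nonzero differences, and $\theta$ would not be isolated in
$Q_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(1)]
Apply Lemma~\ref{lem:repeat} with $q=1$ and $g_0=s_1$. The digits have degree at
most $1$, so $g_n$ has leading term $(-1)^nx^{2n+2}$. Thus $\lambda$ is a root of
$g_i-g_j$, an integer polynomial with leading coefficient $\pm1$.
\end{proof}

For part~(2) we need a base that is large at a prescribed point.

\begin{lemma}\label{lem:base}
For each $\mu\in\C\setminus[0,1]$ there is a $q\in\Qx$ with
$|t(\mu)q(\mu)|\ge2$.
\end{lemma}

\begin{proof}
If $\mu$ is real and $\mu>1$, let $p:=x$. Otherwise $0<|\arg\mu|\le\pi$, and the
least $j$ with $j|\arg\mu|>\pi/2$ satisfies $j|\arg\mu|\le\pi$. Then $\mu^j$ has
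negative real part, and we let $p:=1-x^j$. In both cases $p\in\Qx$ and
$|p(\mu)|>1$. As $t(\mu)\ne0$, a high power of $p$ will serve as $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(2)]
Suppose that $\lambda$ has a conjugate
$\mu\notin(0,1)\cup\{\lambda,\lambda^*\}$. Then $m(\mu)\ne0$. Also
$\mu\notin[0,1]$, because $\lambda\notin\{0,1\}$. Take $q$ from
Lemma~\ref{lem:base}, take $D$ from Lemma~\ref{lem:round} with $B=tq$, and let
$K:=\max_{c\in D}|c(\mu)|$. Since $|s_k(\mu)|\ge k|m(\mu)|-1-|\mu|$, we can
choose $g_0:=s_k$ with $|g_0(\mu)|>K$. Along an orbit of $g_0$, induction gives
\[ |g_{n+1}(\mu)|\;\ge\;2|g_n(\mu)|-K\;>\;|g_n(\mu)|\;>\;K . \]
So the numbers $g_n(\mu)$ are distinct. But by Lemma~\ref{lem:repeat}, some
$g_i-g_j\in\Z[x]$ with $i>j$ vanishes at $\lambda$, and hence at its conjugate
$\mu$. This is a contradiction.
\end{proof}

\section{Relative density of $Q_\lambda$, with some applications}
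\label{sec:dense}

Let $F:=\R$ if $\lambda$ is real and $F:=\C$ otherwise. A subset of $F$ is
\emph{relatively dense} if all points of $F$ lie within a bounded distance of it.
The next theorem answers a question raised in \cite{MPP} and \cite[\S17]{FGH}.

\begin{theorem}\label{thm:dense}
If $\lambda\in\C\setminus[0,1]$, then $Q_\lambda$ is relatively dense in $F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:base}, choose $B=tq$ with $|B(\lambda)|\ge2$, and take $D$ from
Lemma~\ref{lem:round}. Let $w\in F$. The numbers $r_0+r_1\lambda$ with
$r_0,r_1\in[-1,1]$ form a neighborhood of $0$ in $F$. So
$w=B(\lambda)^ng_0(\lambda)$ for some $n$ and some reduced $g_0\in\R[x]$. Let
$(g_j)$ be an orbit of $g_0$ in base $B$, and put $f_j:=g_j-B^jg_0$. Then $f_0=0$
and $f_{j+1}=Bf_j+c_j$. Lemma~\ref{lem:horner} gives $t^Nf_n\in E$ with $N$
independent of $w$, so $\theta-\theta^{N+1}f_n(\lambda)\in Q_\lambda$ by
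Lemma~\ref{lem:basic}(2). Since
$|w+f_n(\lambda)|=|g_n(\lambda)|\le1+|\lambda|$, this point is within
$|\theta|^{N+1}(1+|\lambda|)$ of $\theta+\theta^{N+1}w$, which is an arbitrary
point of $F$.
\end{proof}

A \emph{Meyer set} is a relatively dense set $A$ for which $A-A$ is uniformly
discrete~\cite{Lagarias}. Part~(1) below was known in special cases
\cite[\S15]{FGH}. Parts~(2) and~(3), together with Theorem~\ref{thm:main},
recover two further results of~\cite{FGH}: $R_\lambda$ is either convex or
uniformly discrete, and the parameters of the second kind form a closed discrete
set.

\begin{corollary}\label{cor:all}\leavevmode
\begin{enumerate}
\item If $\lambda\notin\{0,1\}$ is sPV and $S\subseteq\Q(\lambda)$ is finite with
at least two points, then $R_\lambda(S)$ is a Meyer set in $F$.
\item If $\lambda$ is not sPV, then $R_\lambda=[0,1]$ when $0<\lambda<1$, and
$R_\lambda=F$ otherwise.
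\item The sPV numbers have no accumulation point in $\C$.
\end{enumerate}
\end{corollary}

\begin{proof}
As in the proof of Lemma~\ref{lem:basic}(1), a $\lambda$-convex set containing
$a$ and $b$ includes the similar copy $a+(b-a)Q_\lambda$.

(1) We have $\lambda\notin(0,1)$, since otherwise the product of its conjugates
would be an integer in $(0,1)$. So $R_\lambda(S)$ is relatively dense by
Theorem~\ref{thm:dense}. Now use Remark~\ref{rem:gap}.

(2) If $0<\lambda<1$, then $R_\lambda\subseteq[0,1]$. There can be no gap
$(a,b)$ with $a,b\in R_\lambda$, since it would contain $a\star b$. If
$\lambda\notin[0,1]$, then by Theorem~\ref{thm:converse} there are distinct
$a,b\in Q_\lambda$ arbitrarily close together. The corresponding copies of the
relatively dense set $Q_\lambda$ make $Q_\lambda$ dense in $F$.

(3) Fix any $\lambda\in\C$, and let $(g_n)$ be an orbit of $s_1$ in base $t$. The
$g_n$ have distinct degrees and bounded values at $\lambda$. So, with $N$ from
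Lemma~\ref{lem:horner}, some $p:=t^{N+1}(g_i-g_j)\in E$ is nonzero and has
$|p(\lambda)|<1$. For all $\nu\ne\lambda$ close enough to $\lambda$, the number
$p(\nu)\in Q_\nu-Q_\nu$ satisfies $0<|p(\nu)|<1$. By Remark~\ref{rem:gap}, such a
$\nu$ is not sPV.
\end{proof}

The use of a small integer polynomial in part~(3) follows Fekete~\cite{Fekete}
and the proof of the corresponding result in \cite[\S7]{FGH}.

\parthead{Part III: Concluding Remarks}

\section{Open problems}

Theorems~\ref{thm:main} and~\ref{thm:converse} show that $Q_\lambda$ is discrete
exactly when $\lambda$ is sPV. Our arguments do not identify the individual
points of $Q_\lambda$, which is done for several parameters in
\cite{BM,MPP,FGH}. They are also wasteful in one respect: the separation constant
of Remark~\ref{rem:gap} is sharp, but the covering bound in
Theorem~\ref{thm:dense} carries the factor $|\theta|^{N+1}$.

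\begin{question}
For sPV $\lambda\notin\{0,1\}$, how large can the covering radius of $Q_\lambda$
in $F$ be, in terms of $|\lambda|$ and the degree of $\lambda$?
\end{question}

\end{document}
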